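\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\newtheorem{construction}{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\flow}{\varphi}
\newcommand{\Sub}{\mathrm{Sub}_\infty}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

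\title{Transitive lifts of Anosov flows to infinite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37D20; Secondary 37C27, 57K30, 20F65}

\begin{document}

\begin{abstract}
We show that a transitive Anosov flow on a closed $3$-manifold has a transitive lift to an infinite cover if and only if it is not a suspension. This completes a theorem of Barthelm\'e and Lu. The cover can be taken regular and independent of the flow, and after passing to a finite cover one can prescribe any finitely generated deck group. In every dimension, we determine which regular covers of subexponential growth carry a transitive lift. Finally, we prove that transitivity is generic among the infinite covers of a hyperbolic $3$-manifold, and we give a flow on a graph manifold for which it fails on an uncountable open set of covers.
\end{abstract}

\maketitle

\section{Introduction}

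An Anosov flow on a closed manifold lifts to an Anosov flow on every cover, but on an infinite cover the lift may have little or no recurrence. For geodesic flows in negative curvature, the transitivity of such lifts is a classical subject \cite{Hed,Ebe}. For general Anosov flows much less is known, and transitivity of the lift appears as a hypothesis, for example in the counting results of Dougall and Sharp \cite{DS} and in the Liv\v{s}ic theorem of Pollicott and Sharp \cite{PS}. Barthelm\'e and Lu \cite{BL} asked the following.

\begin{question*}
Given a transitive Anosov flow on a closed $3$-manifold, how often does it remain transitive on an infinite cover?
\end{question*}

They found at least one such cover whenever the manifold is hyperbolic, mixed, or a non-positively curved graph manifold \cite[Corollary 3.11]{BL}, and they treated all regular covers of $\R$-covered flows. Their existence proof needs the fundamental group to be virtually RFRS, and the remaining graph manifolds were left open \cite[Remark 3.12]{BL}. Our main result settles the existence problem in dimension three. By a \emph{suspension} we mean a flow orbit equivalent to the suspension of an Anosov diffeomorphism.

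\begin{thmintro}\label{A}
A transitive Anosov flow $\flow$ on a closed $3$-manifold $M$ has a transitive lift to some infinite cover if and only if it is not a suspension. If it is not a suspension, then moreover:
\begin{enumerate}
\item For arbitrarily large $d$, there is a regular cover of $M$, with deck group virtually $\Z^d$, to which \emph{every} transitive Anosov flow on $M$ lifts transitively.
\item For \emph{every} finitely generated group $G$, there are a finite cover $M'$ of $M$ and a regular cover of $M'$ with deck group $G$ to which $\flow$ lifts transitively.
\end{enumerate}
\end{thmintro}

In particular, suspensions have to be excluded even if non-regular covers are allowed, contrary to what \cite[Remark 3.10]{BL} suggests.

The full form of the result of Barthelm\'e and Lu, \cite[Theorem 3.9]{BL}, also arranges that no branching leaf is periodic in the cover. We remove the RFRS hypothesis from this statement too. In fact, any finite set of loops can be unwrapped.

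\begin{thmintro}\label{B}
Let $\flow$ be a transitive Anosov flow, not a suspension, on a closed $3$-manifold $M$ that is not Seifert fibered. Let $g_1,\dots,g_k\in\pi_1(M)$ be nontrivial. Then $\flow$ lifts transitively to a regular cover in whose deck group every $g_i$ has infinite order.

In particular, every transitive non-$\R$-covered Anosov flow on a closed $3$-manifold lifts transitively to a regular cover whose fundamental group fixes no branching leaf.
\end{thmintro}

\subsection{Transitivity on covers of subexponential growth: a homological criterion}

A transitive Anosov flow is \emph{homologically full} if its periodic orbits represent all of $H_1(M;\Z)$. Gogolev and Rodriguez Hertz \cite{GRH} showed that such a flow is transitive on the maximal abelian cover, and \cite{BL} gives the corresponding criterion for each abelian cover. See \cite{Boy} for an earlier analogue in surface dynamics. We show that homology decides transitivity for a much larger class of covers. A cover has \emph{subexponential growth} if the associated Schreier graph of $\pi_1(M)$ does.

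\begin{thmintro}\label{C}
Let $\flow$ be a transitive Anosov flow on a closed manifold of any dimension.
\begin{enumerate}
\item The lift to a regular cover whose deck group $G$ has subexponential growth is transitive if and only if every nonzero homomorphism $G\to\R$ is negative on some periodic orbit. This happens if and only if the lift to the intermediate cover with deck group $G/[G,G]$ is transitive.
\item The flow is homologically full if and only if it lifts transitively to all covers of subexponential growth, regular or not.
\end{enumerate}
\end{thmintro}

The growth condition in (1) cannot be weakened to amenability. The statement fails for a metabelian deck group in dimension three (Proposition \ref{prop: metabelian}).

\subsection{Transitivity on generic covers}

Pointed infinite covers of $M$ correspond to subgroups of infinite index in $\pi_1(M)$. These form a compact subspace $\Sub(M)$ of $\{0,1\}^{\pi_1(M)}$, so the Question can be asked in the sense of Baire category. The answer depends on the flow.

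\begin{thmintro}\label{D}
\leavevmode
\begin{enumerate}
\item If $M$ is a closed hyperbolic $3$-manifold, there is a dense $G_\delta$ subset of $\Sub(M)$ consisting of covers to which every Anosov flow on $M$ lifts transitively.
\item There are a transitive Anosov flow on a graph manifold $M$, not a suspension, and an uncountable open subset of $\Sub(M)$ on which no lift of the flow is transitive.
\end{enumerate}
\end{thmintro}

\subsection{Pseudo-Anosov flows and higher dimensions}

Unlike those of \cite{BL}, our constructions make no use of freely homotopic periodic orbits, so they apply to other flows as well.

\begin{thmintro}\label{E}
Each of the following flows has a transitive lift to an infinite regular cover:
\begin{enumerate}
\item a transitive pseudo-Anosov flow on a closed $3$-manifold, other than a suspension Anosov flow;
\item a transitive Anosov flow on a closed manifold $M$ of any dimension, provided that a finite-index subgroup of $\pi_1(M)$ surjects onto $\Z^2$ or onto a non-elementary hyperbolic group.
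\end{enumerate}
\end{thmintro}

\begin{rem}
We do not obtain an unconditional version of Theorem \ref{A} in higher dimensions. Such a version would exclude transitive Anosov flows on closed simply connected manifolds, which as far as we know is an open problem.
\end{rem}

\subsection*{Outline}
Section \ref{sec: graph} translates transitivity into a property of directed graphs. In Section \ref{sec: homological} we prove Theorem \ref{C} and all of Theorem \ref{A} except item (2). That item is proved in Section \ref{sec: homotopical}, together with Theorems \ref{B} and \ref{E}. The two parts of Theorem \ref{D} occupy Sections \ref{sec: generic} and \ref{sec: example}.

\section{Anosov flows and directed graphs}\label{sec: graph}

In this section $\flow$ is a transitive Anosov flow on a closed connected manifold $M$ of any dimension. Throughout the article $\Gamma=\pi_1(M)$ and covers are connected. For $H\le\Gamma$ we write $M_H=H\backslash\widetilde M$, and $\flow_H$ for the lifted flow.

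A flow is \emph{transitive} if, for all nonempty open sets $U$ and $V$, some orbit meets $U$ and later meets $V$. On our manifolds this is equivalent to having a dense orbit. If $H\le H'$ and $\flow_H$ is transitive, then so is $\flow_{H'}$. Periodic orbits are oriented by the flow and may be traversed several times. We rescale time so that all periods are at least $1$.

The use of symbolic models for lifted flows is standard, see \cite[\S7]{DS}. We give a version that needs only shadowing. A \emph{$\delta$-pseudo-orbit} is a concatenation of orbit segments of duration at least $1$, with jumps of size less than $\delta$. Fix $\eta>0$ much smaller than the injectivity radius. Take it so small that an orbit staying $\eta$-close to the forward (resp.\ backward) half-orbit of a point crosses the local strong stable (resp.\ unstable) manifold of that point. The shadowing lemma \cite[Chapter 5]{FH} gives $\delta\in(0,\eta)$ such that every bi-infinite $\delta$-pseudo-orbit stays $\eta$-close to a reparametrized orbit, which is periodic if the pseudo-orbit is. Since $\eta$ is small, these statements hold with the same constants in every cover.

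Choose a finite subset of $M$ such that the open balls of radius $\delta/2$ about its points cover $M$. For a lift $p$ of one of these points to any cover, let $B(p)$ be the open ball of radius $\delta/2$ about $p$.

\begin{definition}
Let $\widetilde\cG$ be the directed graph whose vertices are the lifts to $\widetilde M$ of the chosen points, with an edge from $p$ to $q$ when $\widetilde\flow^{\,t}(B(p))$ meets $B(q)$ for some $t\in[1,2]$. Put $\cG_H=H\backslash\widetilde\cG$ and $\cG=\cG_\Gamma$.
\end{definition}

A \emph{walk} may cross edges in either direction, and it is \emph{directed} if it crosses all of them forwards. A graph is \emph{strongly connected} if there is a directed walk from any vertex to any other. For a connected graph, this holds if and only if every edge lies on a directed closed walk.

The group $\Gamma$ acts freely on $\widetilde\cG$, and $\cG$ is finite. Moreover $\widetilde\cG$ is connected. Indeed, if $x\in B(p)\cap B(p')$ and $\widetilde\flow^{\,1}(x)\in B(q)$, then $p$ and $p'$ are both adjacent to $q$, and the balls cover the connected space $\widetilde M$. After choosing a base vertex we thus get a surjection $\pi_1(\cG)\to\Gamma$, and each $\cG_H$ is a connected covering graph of $\cG$.

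\begin{proposition}\label{prop: dictionary}
Periodic orbits of $\flow$ and nonempty directed closed walks in $\cG$ represent the same conjugacy classes in $\Gamma$. For every $H\le\Gamma$, the flow $\flow_H$ is transitive if and only if $\cG_H$ is strongly connected.
\end{proposition}

\begin{proof}
In any cover, an orbit segment of duration at least $1$ from $B(p)$ to $B(q)$ can be cut into pieces of duration in $[1,2]$, and so gives a directed walk from $p$ to $q$. Conversely, a directed walk gives a $\delta$-pseudo-orbit. With periodic shadowing, this proves the first assertion. If $\flow_H$ is transitive, applying the definition to $\flow_H^1(B(p))$ and $B(q)$ gives a directed walk from $p$ to $q$.

Suppose that $\cG_H$ is strongly connected. Let $x,y\in M_H$, let $T$ be large, and choose vertices $p,q$ with $\flow_H^T(x)\in B(p)$ and $\flow_H^{-T}(y)\in B(q)$. Form a $\delta$-pseudo-orbit from the backward half-orbit of $\flow_H^T(x)$, a directed walk from $p$ to $q$, and the forward half-orbit of $\flow_H^{-T}(y)$. The shadowing orbit crosses the local strong unstable manifold of $\flow_H^T(x)$ and the local strong stable manifold of $\flow_H^{-T}(y)$. It therefore passes within $Ce^{-\lambda T}$ of $x$, and later within $Ce^{-\lambda T}$ of $y$, where $C,\lambda>0$ depend only on $\flow$. As $T$ is arbitrary, $\flow_H$ is transitive.
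\end{proof}

In particular, $\cG$ is strongly connected.

\begin{definition}
Let $S\subset\Gamma$ be the semigroup of elements represented by directed closed walks at the base vertex. An element of $S$ is \emph{complete} if it is represented by such a walk crossing every edge of $\cG$.
\end{definition}

Complete elements exist, and the product of a complete element with an element of $S$ is complete.

\begin{proposition}\label{prop: one orbit}
Let $\gamma$ be complete. If $H$ contains a positive power of every conjugate of $\gamma$, then $\flow_H$ is transitive. In particular, this holds if $H$ is normal and $\gamma$ has finite order in $\Gamma/H$.
\end{proposition}

\begin{proof}
Let $c$ be a directed closed walk that represents $\gamma$ and crosses every edge. Every edge of $\cG_H$ lies on a lift of $c$. By hypothesis this lift extends to a closed lift of some $c^n$ with $n\ge1$. Hence $\cG_H$ is strongly connected.
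\end{proof}

The next fact is a form of Adachi's theorem that periodic orbits generate the fundamental group \cite{Ada}.

\begin{lemma}\label{lem: generate}
If $\Gamma'\le\Gamma$ has finite index, then $\flow_{\Gamma'}$ is transitive and $\Gamma'$ is generated by the complete elements that it contains.
\end{lemma}

\begin{proof}
By Proposition \ref{prop: one orbit}, $\flow_{\Gamma'}$ is transitive and $\cG_{\Gamma'}$ is strongly connected. For each vertex $v$ of $\cG_{\Gamma'}$, choose directed walks $a_v$ from the base vertex to $v$ and $b_v$ back, both empty at the base vertex. The group $\pi_1(\cG_{\Gamma'})$ is generated by the loops
\[
a_v\,e\,a_w^{-1}=(a_v\,e\,b_w)(a_w\,b_w)^{-1},
\]
where $e$ is an edge from $v$ to $w$. So $S\cap\Gamma'$ generates $\Gamma'$. Some power $\gamma$ of a complete element lies in $\Gamma'$, and each $s\in S\cap\Gamma'$ equals $\gamma^{-1}(\gamma s)$, with $\gamma$ and $\gamma s$ complete.
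\end{proof}

\section{Homological obstructions and existence of transitive lifts}\label{sec: homological}

\subsection{Covers of subexponential growth}

We keep the setting of Section \ref{sec: graph}. If a lift is not transitive, there is a set of vertices that directed walks cannot leave. We average its boundary to obtain a cohomology class on $M$. The averaging follows Plante's construction of transverse measures from leaves of subexponential growth \cite{Pla}.

\begin{theorem}\label{thm: averaging}
Suppose that $M_H$ has subexponential growth and that $\flow_H$ is not transitive. Then there is a nonzero homomorphism $u\colon\Gamma\to\R$ that vanishes on $\bigcap_{g\in\Gamma}gHg^{-1}$ and is nonnegative on every periodic orbit.
\end{theorem}

\begin{proof}
Since $\cG_H$ is not strongly connected, it has a nonempty proper set of vertices $A$ that no edge leaves. Call an edge \emph{entering} if it starts outside $A$ and ends in $A$. Entering edges exist because $\cG_H$ is connected. Along any closed walk in $\cG_H$, the number of entering edges, counted with the sign of the crossing, is zero.

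Let $D_n$ be the ball of radius $n$ about a fixed vertex of $\cG_H$, for the undirected graph metric. Let $m_n$ be the number of entering edges with initial vertex in $D_n$. This sequence is nondecreasing and eventually positive. Since $\cG_H$ has bounded degree and is quasi-isometric to the Schreier graph of $H$, we have $\frac1n\log m_n\to0$. So for every $k\ge1$ there is $n_k>k$ with
\[
0<m_{n_k+k}\le\Bigl(1+\frac1k\Bigr)m_{n_k-k}.
\]
For an edge $e$ of $\cG$, put
\[
w_k(e)=\frac{1}{m_{n_k}}\,\#\{\text{entering edges above $e$ with initial vertex in $D_{n_k}$}\}.
\]
These numbers are nonnegative and sum to $1$. Along a subsequence, $w_k$ converges to a function $w$ with the same two properties. Summing $w$ along walks, with signs, defines a homomorphism $\pi_1(\cG)\to\R$.

Let $c=e_1^{\epsilon_1}\cdots e_\ell^{\epsilon_\ell}$, with $\epsilon_j=\pm1$, be a closed walk in $\cG$ whose class in $\Gamma$ lies in every conjugate of $H$. All lifts of $c$ to $\cG_H$ are closed. Fix $k\ge\ell$, and let $N_j$ be the number of lifts that start in $D_{n_k}$ and whose $j$-th edge is entering. Then $\sum_j\epsilon_jN_j=0$.

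Sending a lift of $c$ to its $j$-th edge is a bijection onto the set of edges above $e_j$. The initial vertex of that edge is within distance $\ell$ of the start of the lift. Therefore
\[
|N_j-m_{n_k}w_k(e_j)|\le m_{n_k+\ell}-m_{n_k-\ell}\le m_{n_k}/k.
\]
It follows that $|w_k(c)|\le\ell/k$, and so $w(c)=0$.

Thus $w$ descends to a homomorphism $u\colon\Gamma\to\R$ that vanishes on $\bigcap_g gHg^{-1}$. It is nonnegative on directed closed walks, hence on periodic orbits. It is at least $1$ on complete elements, hence nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) Write $G=\Gamma/H$. If every nonzero homomorphism $G\to\R$ is negative on some periodic orbit, then $\flow_H$ is transitive by Theorem \ref{thm: averaging}. Conversely, suppose that $\flow_H$ is transitive. Strong connectivity of $\cG_H$ shows that every conjugacy class of $G$ is represented by a directed closed walk in $\cG$, hence by a periodic orbit. So every nonzero homomorphism is negative on one of these. The last assertion follows because $G$ and $G/[G,G]$ have the same homomorphisms to $\R$.

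(2) If $\flow$ is homologically full, no homomorphism $u$ as in Theorem \ref{thm: averaging} exists. Conversely, the maximal abelian cover has polynomial growth. If the lift to it is transitive, then $\flow$ is homologically full by the argument just given.
\end{proof}

We deduce that the homology gained in a finite regular cover can always be unwrapped.

\begin{corollary}\label{cor: new homology}
Let $\Gamma'\lhd\Gamma$ have finite index, and let $d=b_1(\Gamma')-b_1(\Gamma)$. There is a subgroup $N\le\Gamma'$, normal in $\Gamma$, such that $\Gamma'/N\cong\Z^d$ and every transitive Anosov flow on $M$ lifts transitively to $M_N$.
\end{corollary}

\begin{proof}
The finite group $\Gamma/\Gamma'$ acts on $H_1(\Gamma';\Q)$. By transfer, the fixed subspace has dimension $b_1(\Gamma)$. The quotient $V$ by this subspace has dimension $d$, and by complete reducibility it has no nonzero invariant linear form. Let $N$ be the kernel of $\Gamma'\to V$. It is normal in $\Gamma$, and $\Gamma'/N$ is a lattice in $V\otimes\R$.

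A homomorphism $\Gamma/N\to\R$ restricts on this lattice to an invariant linear form. So it vanishes on a subgroup of finite index, and is zero. Since $\Gamma/N$ has polynomial growth, Theorem \ref{C}(1) applies, and its condition holds for every flow.
\end{proof}

\subsection{Three-manifolds and their covers}

A group is \emph{large} if some subgroup of finite index surjects onto the free group $F_2$. It then has, for every $k$, a subgroup of finite index surjecting onto $F_k$. In particular, it has normal subgroups of finite index with arbitrarily large first Betti number. The following is a combination of known results.

\begin{theorem}\label{thm: large}
If a closed $3$-manifold $M$ carries an Anosov or pseudo-Anosov flow that is not a suspension Anosov flow, then $M$ is aspherical and $\pi_1(M)$ is large.
\end{theorem}

\begin{proof}
The universal cover is $\R^3$, and $\pi_1(M)$ is not virtually solvable \cite[\S2 and Theorem B]{BF}. By geometrization, the orientation cover is hyperbolic, is Seifert fibered over a hyperbolic orbifold, or has a nontrivial JSJ decomposition. Largeness is due to Agol \cite{Ago13} in the first case and is classical in the second. In the third it follows from \cite{Lue,LN}. See also \cite{AFW}.
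\end{proof}

\begin{proposition}\label{prop: suspension}
A suspension on a closed $3$-manifold has no transitive lift to an infinite cover.
\end{proposition}

\begin{proof}
We may assume that the flow is the suspension of a hyperbolic matrix $L\in\mathrm{GL}_2(\Z)$. Then $\Gamma=\Z^2\rtimes_L\Z$ acts affinely on the space $\R^2$ of orbits of $\widetilde\flow$. Let $H$ have infinite index. It suffices to find a nonconstant continuous $H$-invariant function on $\R^2$, since this gives a nonconstant continuous $\flow_H$-invariant function on $M_H$.

If $H\le\Z^2$, take a $\Z^2$-periodic function. Otherwise $H\cap\Z^2$ is invariant under some $L^k$ with $k\neq0$. It does not have rank $1$, because $L^k$ has no rational eigenline. It does not have rank $2$, because $H$ has infinite index. So $H$ is cyclic, generated by a hyperbolic affine map of determinant $\pm1$. In eigencoordinates $(x,y)$ centered at the fixed point, $|xy|$ is invariant.
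\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, except item (2)]
If $\flow$ is not a suspension, Theorem \ref{thm: large} and Corollary \ref{cor: new homology} give item (1), and hence a transitive lift to an infinite cover. The converse is Proposition \ref{prop: suspension}.
\end{proof}

\section{Regular covers obtained by closing one orbit}\label{sec: homotopical}

By Proposition \ref{prop: one orbit}, a single relation in the deck group is enough to force transitivity. This leaves a great deal of freedom, which we now use.

\subsection{Prescribing the deck group}

\begin{proof}[Proof of Theorem \ref{A}(2)]
By Theorem \ref{thm: large}, some subgroup $\Gamma_1$ of finite index admits a surjection $\theta\colon\Gamma_1\to F_3$. Apply Section \ref{sec: graph} to the transitive Anosov flow $\flow_{\Gamma_1}$, and let $\gamma\in\Gamma_1$ be complete for that flow. Put $Q=F_3/\ncl{\theta(\gamma)}$, and let $N$ be the kernel of $\Gamma_1\to Q$. Then $\flow_N$ is transitive by Proposition \ref{prop: one orbit}.

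Baumslag and Pride \cite{BP} proved that a group with at least two more generators than relators is large. So some subgroup $Q'\le Q$ of finite index surjects onto the given group $G$. Let $\Gamma'\le\Gamma_1$ be the preimage of $Q'$, and let $H$ be the kernel of $\Gamma'\to Q'\to G$. Then $M_H$ is a regular cover of $M'=M_{\Gamma'}$ with deck group $G$. Since $N\le H$, the flow $\flow_H$ is transitive.
\end{proof}

\subsection{Unwrapping prescribed loops}

Two elements of a group are \emph{commensurable} if they have nonzero powers that are conjugate. Recall that, for an acylindrical action on a hyperbolic space, the stabilizer $E(\gamma)$ of the pair $\{\gamma^+,\gamma^-\}$ of fixed points of a loxodromic element is virtually cyclic. It contains every element that sends one of these points to one of them \cite[\S6]{DGO}. In a torsion-free group, $E(\gamma)$ is thus infinite cyclic and fixes both points. We need the following consequence of group-theoretic Dehn filling.

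\begin{theorem}[Dahmani--Guirardel--Osin, Hull]\label{thm: filling}
Let a torsion-free group $\Gamma$ act acylindrically on a hyperbolic space. Let $\gamma$ be loxodromic, and let $g_1,\dots,g_k$ be nontrivial elements not commensurable with $\gamma$. Then for all large $n$, each $g_i$ has infinite order in $\Gamma/\ncl{\gamma^n}$.
\end{theorem}

\begin{proof}
By \cite[Theorem 6.8]{DGO}, $E(\gamma)$ is hyperbolically embedded in $\Gamma$ with respect to some set $Y$. By \cite[\S3]{Hul}, one can enlarge $Y$, keeping this property, so that all the $g_i$ are elliptic on the Cayley graph of $\Gamma$ over $Y\sqcup E(\gamma)$. By \cite[Theorem 7.19]{DGO}, for large $n$ each element of $\ncl{\gamma^n}$ is either conjugate into $\langle\gamma^n\rangle$ or loxodromic on this graph. No nonzero power of $g_i$ is of either kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{thm: large}, $\Gamma$ is torsion-free and large. Since $M$ is not Seifert fibered, its orientation cover is hyperbolic or has a nontrivial JSJ decomposition. In the first case, let $X$ be a Cayley graph of $\Gamma$. In the second, let $X$ be the Bass--Serre tree of that decomposition, on which all of $\Gamma$ acts because the decomposition is canonical. In both cases the action is acylindrical with unbounded orbits; see \cite[Lemma 2.4]{WZ} for the tree. By Proposition \ref{prop: one orbit} and Theorem \ref{thm: filling}, it suffices to find a complete loxodromic element that is commensurable with no $g_i$.

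Choose $\Gamma'\lhd\Gamma$ of finite index $m$ with $b_1(\Gamma')\ge2$. Let $C$ be the semigroup of complete elements in $\Gamma'$. By Lemma \ref{lem: generate}, finitely many elements of $C$ generate $\Gamma'$.

First, $C$ contains a loxodromic element $a$. This is clear in the hyperbolic case. In the tree case, if these generators and their pairwise products were all elliptic, then $\Gamma'$ would fix a point by Serre's lemma \cite[I.6.5]{Ser}, and $\Gamma$ would have a bounded orbit.

Next, the elements $hg_i^mh^{-1}$, for $h\in\Gamma$ and $1\le i\le k$, represent finitely many classes in $H_1(\Gamma';\Q)$. Choose lines $\ell_1,\dots,\ell_r$ through the origin whose union contains these classes. Any element of $\Gamma'$ commensurable with some $g_i$ has its class in one of these lines. The semigroup $C$ contains elements $x,y$ with independent classes, and the classes of the elements $xy^j$, $j\ge1$, lie on distinct lines. So some $s\in C$ has its class outside $\ell_1\cup\dots\cup\ell_r$.

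Consider the complete elements $a^ns$. Each line $\ell_j$ contains $n[a]+[s]$ for at most one $n$, since otherwise it would contain $[s]$. Also $s(a^+)\ne a^-$ by the description of $E(a)$. So $a^ns$ is loxodromic for all large $n$, by the north--south dynamics of $a$. For large $n$, it is the required element.

For the last statement, a non-$\R$-covered flow is not a suspension, and its manifold is not Seifert fibered \cite[Theorem A]{BF}. By \cite{Fen}, there are finitely many $\Gamma$-orbits of branching leaves in $\widetilde M$, and each such leaf has infinite cyclic stabilizer. Apply the first statement to generators of the stabilizers of one leaf from each orbit.
\end{proof}

\subsection{Torsion quotients}

\begin{proof}[Proof of Theorem \ref{E}]
Suppose first that a finite-index subgroup of $\Gamma$ surjects onto a non-elementary hyperbolic group. By Theorem \ref{thm: large}, this includes case (1). Every non-elementary hyperbolic group has an infinite torsion quotient \cite{IO}. The kernel of the composite surjection has infinite index in $\Gamma$, has finitely many conjugates, and contains a positive power of every element of $\Gamma$. So the intersection $N$ of its conjugates is a normal subgroup with $\Gamma/N$ infinite and torsion. In case (2), Proposition \ref{prop: one orbit} shows that $\flow_N$ is transitive.

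In case (1) we use the classical argument with local product structure, as in \cite{Cou}. Periodic orbits are dense in $M$ \cite{BBM} and all their lifts to $M_N$ are closed, so periodic orbits are dense in $M_N$. For nonsingular periodic orbits of $\flow_N$, write $\alpha\to\beta$ if the unstable leaf of $\alpha$ meets the stable leaf of $\beta$. This relation is transitive by the inclination lemma. Every nonsingular point has a product neighborhood, and any two periodic orbits meeting that neighborhood are related in both directions. The complement of the singular orbits is connected, so $\alpha\to\beta$ for all $\alpha$ and $\beta$. Given nonempty open sets $U$ and $V$, take $\alpha$ meeting $U$ and $\beta$ meeting $V$. An orbit backward asymptotic to $\alpha$ and forward asymptotic to $\beta$ meets $U$ and later $V$.

It remains to treat case (2) when a finite-index subgroup surjects onto $\Z^2$. Then $b_1(\Gamma')\ge2$ for some $\Gamma'\lhd\Gamma$ of finite index. If $b_1(\Gamma')>b_1(\Gamma)$, use Corollary \ref{cor: new homology}. Otherwise $b_1(\Gamma)\ge2$, and by Lemma \ref{lem: generate} there are two periodic orbits with independent classes in $H_1(M;\Q)$. Some surjection $\Gamma\to\Z$ is positive on one and negative on the other. By Theorem \ref{C}(1), the lift to the associated cyclic cover is transitive.
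\end{proof}

\section{Generic covers of hyperbolic manifolds}\label{sec: generic}

In this section $M=\Gamma\backslash\HH^3$ is a closed hyperbolic $3$-manifold. Every Anosov flow on $M$ is transitive by Brunella \cite{Bru}, and homologically full by Marty \cite{Mar}.

A \emph{virtual fiber group} is the fundamental group of the fiber of a fibration, over the circle, of a finite cover of $M$. Its limit set is all of $S^2=\partial\HH^3$. By the tameness theorem \cite{Ago04,CG} and the covering theorem \cite{Can}, a finitely generated subgroup of $\Gamma$ either is convex cocompact or contains a virtual fiber group. A convex cocompact subgroup $K$ has infinite index if and only if its limit set $\Lambda_K$ is not $S^2$.

The next lemma is an instance of Klein's combination theorem. Similar enlargements are used by Azuelos and Gaboriau \cite{AG} to study the space of subgroups.

\begin{lemma}\label{lem: klein}
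Let $K\le\Gamma$ be convex cocompact of infinite index, let $F\subset\Gamma\setminus K$ be finite, and let $g\in\Gamma$. For some $n\ge1$, the group $\langle K,g^n\rangle$ is convex cocompact, has infinite index, and is disjoint from $F$.
\end{lemma}

\begin{proof}
We may assume that no positive power of $g$ lies in $K$. Fix $o\in\HH^3$. The fixed points $g^\pm$ are not in $\Lambda_K$. Otherwise infinitely many points $g^jo$ would lie at bounded distance from $Ko$, and two powers of $g$ would lie in the same right coset of $K$. Also, no nontrivial element of $K$ sends one of the points $g^\pm$ to one of them, because it would lie in the cyclic group $E(g)$.

The group $K$ acts freely and properly discontinuously on $(\HH^3\cup S^2)\setminus\Lambda_K$. Choose $\xi\in S^2\setminus\Lambda_K$ outside the $K$-orbits of $g^\pm$. There are neighborhoods $D_+,D_-,D_0$ of $g^+,g^-,\xi$ in $\HH^3\cup S^2$ whose $K$-translates are all pairwise disjoint and miss the finite set $\{o\}\cup Fo$. Put $D=D_+\cup D_-$.

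For large $n$, every nontrivial power of $g^n$ maps the complement of $D$ into $D$, while every nontrivial element of $K$ maps $D$ into its complement. Writing elements as alternating products, we see that each element of $\langle K,g^n\rangle\setminus K$ sends $o$ into $KD$. Hence $\langle K,g^n\rangle$ misses $F$, and its orbit of $o$ misses $D_0$. This finitely generated group does not have $\xi$ in its limit set, so it is convex cocompact of infinite index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(1)]
Let $\mathcal V\subset\Sub(M)$ be the set of subgroups that contain a virtual fiber group. It is open, since virtual fiber groups are finitely generated. If $H\in\mathcal V$, then $M_H$ is covered by an infinite cyclic cover of a closed manifold, and so has linear growth. By Theorem \ref{C}(2), every Anosov flow lifts transitively to $M_H$.

Let $\mathcal T\subset\Sub(M)$ be the set of subgroups that contain a positive power of every element of $\Gamma$. It is a $G_\delta$ set. By Proposition \ref{prop: one orbit}, every Anosov flow lifts transitively to each cover in $\mathcal T$. It remains to show that the $G_\delta$ set $\mathcal V\cup\mathcal T$ is dense.

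A basic open set has the form
\[
\mathcal U=\{H\in\Sub(M): F_0\subset H,\ H\cap F=\varnothing\},
\]
with $F_0$ and $F$ finite. If $\mathcal U$ is nonempty, it contains $K_0=\langle F_0\rangle$. If $K_0\in\mathcal V$ we are done, so suppose that $K_0$ is convex cocompact. Enumerate $\Gamma=\{g_1,g_2,\dots\}$. Lemma \ref{lem: klein} gives convex cocompact subgroups $K_0\le K_1\le\cdots$ of infinite index, all disjoint from $F$, such that $K_i$ contains a positive power of $g_i$. Their union $H$ has infinite index, since otherwise it would be finitely generated and equal to some $K_i$. Thus $H\in\mathcal U\cap\mathcal T$.
\end{proof}

\section{A flow with an open set of non-transitive lifts}\label{sec: example}

We now give the example for Theorem \ref{D}(2). The same flow shows that Theorem \ref{C}(1) does not extend to amenable groups. It belongs to the family built by Barbot and Fenley \cite[Theorem G and \S8]{BF}, which generalizes the Bonatti--Langevin flow.

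\begin{construction}\label{con}
Let $\Sigma\subset S^2$ be a regular neighborhood of the graph formed by the two poles and four meridians. Name its boundary circles $a_1,b_1,a_2,b_2$ in cyclic order, and give them the boundary orientation. Put
\[
P=\Sigma\times\R/\Z,\qquad A_j=a_j\times\R/\Z,\qquad B_j=b_j\times\R/\Z.
\]
The construction of \cite{BF} gives a vector field on $P$ that enters through the tori $A_j$ and exits through the tori $B_j$. The fibers over the poles are hyperbolic periodic orbits, which we call \emph{vertical}. A half-orbit that stays in $P$ lies in the local stable or unstable manifold of a vertical orbit. For each vertical orbit, the local stable manifold meets each $A_j$ in a fiber, and the local unstable manifold meets each $B_j$ in a fiber.

One obtains an Anosov flow by gluing $B_j$ to $A_j$, in any prescribed homotopy classes that do not match the fibers. We write homology classes on the boundary tori in the basis (boundary circle, fiber), and we choose the gluings $(x,y)\mapsto(y,x)$. Let $M$ be the resulting graph manifold, $\flow$ the flow, and $T_j\subset M$ the transverse torus that comes from $A_j$ and $B_j$.
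\end{construction}

Recording crossings with $T_1$ and $T_2$ gives a surjection $\Gamma\to F_2$. In particular, $\flow$ is not a suspension. Its transitivity is known (see the introduction of \cite{BF}), and we include a short proof.

\begin{lemma}
The flow $\flow$ is transitive.
\end{lemma}

\begin{proof}
The weak unstable foliation induces a foliation of $T_j$ that has a fiber of $B_j$ as a leaf. So all its closed leaves are homotopic to this fiber, and every leaf accumulates on a closed one. Each closed leaf lies in the local unstable manifold of a vertical orbit. Otherwise it would flow backwards across $P$ to a closed leaf in some $T_k$ homotopic to the fiber of $A_k$, which is not homotopic to the fiber of $B_k$.

An attracting basic set is closed and saturated by weak unstable leaves, so it meets some $T_j$ and contains a closed leaf there. It therefore contains a vertical orbit, and hence a fiber of $B_1$. Symmetrically, a repelling basic set contains a fiber of $A_1$. These two circles intersect in $T_1$. So one basic set is both attracting and repelling, and it is all of $M$.
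\end{proof}

\subsection{A metabelian cover}

\begin{proposition}\label{prop: metabelian}
The manifold $M$ has a regular cover with metabelian deck group $G$ on which the lift of $\flow$ is not transitive, although the lift to the intermediate cover with deck group $G/[G,G]$ is transitive.
\end{proposition}

\begin{proof}
Let $G$ be the group of affine maps of $\R$ generated by $f_1(t)=2t$ and $f_2(t)=t/2+1$. Define a surjection $\Gamma\to F_2\to G$ by sending a positive crossing of $T_j$ to $f_j$.

A periodic orbit that meets $T_1\cup T_2$ is sent to a conjugate of a nonempty positive word in $f_1,f_2$. Such a word is nontrivial, since it is a power of $f_1$ or sends $0$ to a positive number. So only the vertical orbits have closed lifts. A transitive lift has dense periodic orbits by the closing lemma, so this lift is not transitive.

The translation $f_1f_2$ is conjugate to its square. Hence every nonzero homomorphism $G\to\R$ takes values of opposite signs on $f_1$ and $f_2$. The local stable and unstable manifolds of a vertical orbit intersect in $T_j$. This gives a homoclinic orbit that crosses $T_j$ once and misses the other torus. Closing it up gives a periodic orbit that represents the conjugacy class of $f_j$. Now apply Theorem \ref{C}(1) to $G/[G,G]$.
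\end{proof}

\subsection{A trapping region that persists}

We build an infinite cover of $P$ with fewer exits than entrances, and glue each exit back to an entrance. The construction is modeled on the non-separable horizontal surfaces of Rubinstein and Wang \cite{RW}.

Let $\pi\colon\Sigma'\to\Sigma$ be the double cover in which $b_j$ has connected preimage $b_j'$ and $a_j$ lifts to two circles $a_j'$ and $a_j''$. Choose a map $\sigma\colon\Sigma'\to\R/\Z$ whose degrees are
\[
1\ \text{on}\ b_j',\qquad 2\ \text{on}\ a_j',\qquad -3\ \text{on}\ a_j''\qquad(j=1,2).
\]
It exists because these six numbers sum to zero. Consider the covering map
\[
P'=\Sigma'\times\R\longrightarrow P,\qquad (z,t)\longmapsto(\pi(z),\sigma(z)+t).
\]
The subgroup $\pi_1(P')$ of $\pi_1(\Sigma)\times\Z$ is the graph of $\sigma_*\colon\pi_1(\Sigma')\to\Z$. The cores of the boundary annuli $b_j'\times\R$, $a_j'\times\R$ and $a_j''\times\R$ map to the classes $(2,1)$, $(1,2)$ and $(1,-3)$ respectively.

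The gluing $B_j\to A_j$ sends $(2,1)$ to $(1,2)$, so it lifts to a homeomorphism $b_j'\times\R\to a_j'\times\R$. Let $W$ be obtained from $P'$ by these two gluings, and let $K\le\Gamma$ be the image of $\pi_1(W)$. The group $K$ is finitely generated, so
\[
\mathcal U=\{H\in\Sub(M):K\le H\}
\]
is open. The next two claims prove Theorem \ref{D}(2).

\begin{claim}
The set $\mathcal U$ is uncountable.
\end{claim}

\begin{proof}
Let $Q_j$ be the cover of $P$ associated to the cyclic group generated by the class $(-3,1)$ of $B_j$. Distinct boundary lines of $\widetilde\Sigma$ have stabilizers that intersect trivially. So $Q_j$ has exactly one boundary annulus, and its other boundary components are planes. There are infinitely many planes above each of the four tori of $\partial P$. Glue the annulus of $Q_j$ to $a_j''\times\R\subset\partial W$ by a lift of $B_j\to A_j$.

For $k=1,2$, choose a bijection from the planes of $Q_1\sqcup Q_2$ above $B_k$ to those above $A_k$. Glue corresponding planes by lifts of $B_k\to A_k$. The result is a connected infinite cover of $M$ that contains $W$. With a base point in $W$, it defines an element of $\mathcal U$. An isomorphism between two such pointed covers is the identity on $W\cup Q_1\cup Q_2$, by uniqueness of lifts. So distinct choices of bijections give distinct subgroups.
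\end{proof}

\begin{claim}
If $H\in\mathcal U$, then $\flow_H$ is not transitive.
\end{claim}

\begin{proof}
The map $W\to M$ lifts to $M_H$. Cut $M_H$ along the preimage of $T_1\cup T_2$, and let $P_H$ be the piece to which $P'$ maps. We get coverings $P'\to P_H\to P$. Each exit component of $\partial P_H$ is the image of some $b_j'\times\R$. It is therefore glued in $M_H$ to the image of $a_j'\times\R$, which is an entrance of the same piece. So the image of $P_H$ in $M_H$ is closed, is forward invariant, and has nonempty interior.

Suppose that $\flow_H$ is transitive. Then this image is all of $M_H$. So $P_H$ is the only piece, and $\pi_1(P_H)$ has infinite index in $\pi_1(\Sigma)\times\Z$. Its projection to $\pi_1(\Sigma)$ has index at most $2$, so it meets the factor $\Z$ trivially. It is thus the graph of a homomorphism that extends $\sigma_*$ and is defined on $\pi_1(\Sigma')$ or on $\pi_1(\Sigma)$.

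The second case is impossible, because $a_1'$ and $a_1''$ are conjugate in $\pi_1(\Sigma)$ and $\sigma_*$ takes different values on them. Hence $P_H=P'$. But $P'$ has two exit components and four entrance components, whereas the gluings in $M_H$ pair the exits of its only piece bijectively with the entrances. This is a contradiction.
\end{proof}

The example relies on its transverse tori, and flows on hyperbolic manifolds have none. We have not determined whether these tori are the only obstruction to genericity.

\begin{question*}
Let $\flow$ be a transitive Anosov flow on a closed orientable $3$-manifold $M$, with no transverse torus. Are the covers to which $\flow$ lifts transitively dense in $\Sub(M)$?
\end{question*}

\end{document}
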